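\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\title{Fewer Guards For Wireless Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\inter}{int}

\begin{document}
\maketitle

\section*{Abstract}
The sculpture garden problem asks for a small set of wedges, called guards,
from which a given polygon can be formed by unions and intersections. For
$n$-sided polygons in general position, the worst-case number of guards was
known to lie between roughly $3n/5$ and $4n/5$. We improve both bounds:
$5n/7+O(\log n)$ guards always suffice, however many holes the polygon has,
and $\lceil 2n/3\rceil-1$ are sometimes necessary. With slightly more guards,
membership in the polygon has proofs of constant length.

\section{Introduction}
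Suppose that a wireless device must show that it is inside a polygonal
region $P$. We install transmitters, each sending its own key into a wedge of
the plane, and the device presents the keys that it hears. Such a wedge is an
\emph{angle guard}, or just a \emph{guard}. Its apex, angle and orientation
are arbitrary, and the edges of $P$ do not obstruct it. A set of guards
\emph{defines} $P$ if $P$ can be \emph{built} from them, that is, written as a
monotone formula using intersection ($\cdot$) and union ($+$). The formula is
\emph{concise} if a constant number of keys certifies each point of $P$.
Eppstein, Goodrich and Sitchinava~\cite{EGS} introduced the problem of
minimizing the number of guards and named it the \emph{sculpture garden
problem}.

Our polygons may have holes, and $n$ is the total number of edges. A polygon
is in \emph{general position} if no two of its edges are parallel. As is usual
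in constructive solid geometry, we identify sets that differ only within
finitely many lines. We write $\bar h$ for the closed half-plane opposite to a
closed half-plane $h$.

\subsection{Related Prior Work}
The main theorem of~\cite{EGS} gives a concise formula with $n+2(H-1)$ guards
for a polygon with $H$ holes. That paper also proves a lower bound of
$\lceil n/2\rceil$ and conjectures that some simple polygons need $n-2$
guards.

The best previous bounds that we know, also for polygons in general position,
are those of Christ, Hoffmann, Okamoto and Uno~\cite{CHOU}. For simple
polygons they obtain an upper bound of $\lfloor(4n-2)/5\rfloor$ and a lower
bound of $\lceil(3n-4)/5\rceil$. Their upper bound refines a recursive
construction of Dobkin {\it et al.}~\cite{DGHS}, saving guards by letting one
guard serve two edges that need not be adjacent. We start from the same
recursion and the same idea.

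Restricted guards have also been studied. For natural guards, which follow one
edge or two consecutive edges, $n-2$ is the exact bound~\cite{CHOU}. For guards
at vertices, Damian {\it et al.}~\cite{DFOR} prove a lower bound of
$\lfloor 2n/3\rfloor-1$, and Mishra and Christ~\cite{MC} an upper bound of
$8n/9$. Eskandari and Sadeghi Bigham~\cite{ES} report a lower bound of $n-2$;
by the upper bound of~\cite{CHOU}, it cannot apply to our setting.

\subsection{Our Results}
We prove the following for polygons in general position.
\begin{enumerate}
\item Every polygon can be defined by $\lfloor 3n/4\rfloor$ guards
(Theorem~\ref{thm:34}). This follows from a short calculation with formulas.
\item Every polygon can be defined by $5n/7+O(\log n)$ guards
(Theorem~\ref{thm:main}). This is our main result. The obstacles to going
below $3/4$ are four-edge chains that use three guards each. We show that such
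chains can share guards, wherever they lie on the boundary.
\item Some simple polygons need $\lceil 2n/3\rceil-1$ guards
(Theorem~\ref{thm:lower}).
\item For each fixed $\epsilon>0$, every polygon has a concise formula with
$(5/7+\epsilon)n+O(1)$ guards (Theorem~\ref{thm:concise}).
\end{enumerate}
The gap between the leading constants thus falls from $1/5$ to $1/21$; we do
not close it. General position serves only to keep the apexes finite. If
strips and their complements are accepted as guards with apex at infinity,
then the second and fourth results hold for all polygons.

\section{Formulas From Half-Planes}
Direct each edge so that $P$ is on its left, and associate with it the
half-plane on its left. A \emph{chain} is a run of consecutive edges, with the
first prolonged backward and the last prolonged forward to infinity, that
forms a simple curve. Its \emph{region} is the part of the plane on its left.

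We recall the construction of~\cite{DGHS}. Suppose that we prolong the two
edges at a vertex of a chain past that vertex, and that neither prolongation
meets the chain. Cutting there gives two chains that meet only at that vertex.
The original region is the intersection of their regions if the vertex is a
left turn, and their union if it is a right turn. Every chain with at least
two edges has such a vertex: take the highest one, for a generic linear height
function along which both end rays descend. Likewise, a boundary cycle can be
cut into two chains at its highest and lowest vertices. Cutting recursively
and intersecting the results for all cycles gives a binary formula $\Phi$ for
$P$, whose leaves are the $n$ half-planes.

\subsection{Three Quarters of a Guard per Edge}
For leaves $x$ and $y$, each of $x$, $xy$ and $x+y$ is a guard. Give each such
guard a price $a$, and each leaf an allowance $b$. For a formula $T$ with $|T|$
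leaves, let $\phi(T)$ be the least price of a collection from which $T$ can be
built as a Boolean function, minus $b|T|$. For an operation
$*\in\{\cdot,+\}$, let $\phi_*(T)$ be the least price for $z*T$, minus $b|T|$,
where $z$ is an additional leaf.

Throughout this section, $\bullet$ is one of the two operations and $\circ$ is
the other. If $T=T_1\bullet T_2$, then associativity and distributivity give
\begin{equation}\label{eq:rules}
\phi(T)\le\phi(T_1)+\phi(T_2),\qquad
\phi_\bullet(T)\le\phi_\bullet(T_1)+\phi(T_2),\qquad
\phi_\circ(T)\le\phi_\circ(T_1)+\phi_\circ(T_2).
\end{equation}
For a leaf $x$ and a formula $B$ we also have
\begin{equation}\label{eq:leaf}
\phi(x),\ \phi_*(x)\le a-b,\qquad \phi(x\bullet B)\le\phi_\bullet(B)-b.
\end{equation}

\begin{theorem}\label{thm:34}
Every polygon in general position can be defined by $\lfloor 3n/4\rfloor$
guards.
\end{theorem}
\begin{proof}
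Take $a=4$ and $b=3$. We show by induction, using \eqref{eq:rules} and
\eqref{eq:leaf}, that each formula with at least two leaves satisfies one of
the following: (i) $\phi\le-2$; (ii) $\phi\le-1$ and some $\phi_*\le-1$;
(iii) $\phi\le0$ and both $\phi_*\le0$.

A formula with two leaves satisfies (i). Suppose that neither child of the
root is a leaf. Two children of type (iii) give (iii), types (ii) and (iii)
give (ii), and all other combinations give (i). Finally consider $x\bullet B$.
If $B$ satisfies (i), we get (ii). If $\phi_\bullet(B)\le0$, we get (i).
Otherwise $\phi(B),\phi_\circ(B)\le-1$, and we get (iii). Hence
$\phi(\Phi)\le0$.
\end{proof}

\subsection{Exceptional Subformulas}
A subformula of $\Phi$ is \emph{exceptional} if it has the form
$x\bullet(y\circ C)$, up to the order of operands, where $x,y$ are leaves and
$|C|=2$. Distinct exceptional subformulas have no leaf in common. Each can be
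built from three guards, and the next lemma shows what we gain if they can be
had for a little less.

\begin{lemma}\label{lem:boolean}
$P$ can be built from $p$ guards of the forms $x$, $xy$, $x+y$ together with
$q$ exceptional subformulas, where $7p+19q\le5n$.
\end{lemma}
\begin{proof}
Take $a=7$ and $b=5$, and let collections also contain exceptional
subformulas, at price $19$ each. Rules \eqref{eq:rules} and \eqref{eq:leaf}
remain valid. We assign to each subformula $T$ with $|T|\ge2$ an integer
$s\ge0$, with $\phi(T)\le-s$, and one of the following classes.
\begin{itemize}
\item[(a)] $s\le2$ and both $\phi_*(T)\le s$.
\item[(b)] $s=1$ and $T$ is equivalent to $y*T'$, where $*$ is the root
operation of $T$, $y$ is a leaf, and $T'$ is a formula on the other leaves
that belongs to class (d).
\item[(c)] $s=2$ and $\phi_*(T)\le-2$ for some $*$.
\item[(d)] $s=3$, and either $|T|=2$ or some $\phi_*(T)\le2$.
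\item[(e)] $s=4$.
\end{itemize}
In (b) and (c) we call $*$ the \emph{cheap} operation; it satisfies
$\phi_*(T)\le-s$. Formulas with two leaves are in (d).

Let $T=T_1\bullet T_2$, where neither child is a leaf, and put $s=s_1+s_2$. If
$s\ge4$, then $T$ is in (e). Otherwise we have these cases, up to symmetry.
\begin{itemize}
\item Both children are in (b) or (c). If $\bullet$ is cheap for one of them,
then $\phi_\bullet(T)\le-s$, and otherwise $\phi_\circ(T)\le-s$. So $T$ is in
(c) or (d).
\item $T_2$ is in (a) and $s=3$. Then $\phi_\bullet(T)\le s_2-s_1\le2$, giving
(d).
\item $T_2$ is in (a), $s\le2$, and $T_1$ is in (a) or has cheap operation
$\circ$. Then $T$ is in (a).
\item $T_2$ is in (a), $s\le2$, and $T_1$ has cheap operation $\bullet$. If
$s=2$ we get (c). If $s=1$, then $T$ is equivalent to
$y\bullet(T'\bullet T_2)$, and $T'\bullet T_2$ is in (d) by the second case.
This gives (b).
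\end{itemize}

Now let $T=x\bullet B$. If $B$ is in (e), then $T$ is in (c). If $B$ is in (d),
then $T$ is in (b). If $\phi_\bullet(B)\le2$, then $T$ is in (d). In the
remaining cases $B$ has cheap operation $\circ$. If $B$ is in (c), then $T$ is
in (a) with $s=0$. If $B$ is in (b), then $T$ is equivalent to
$x\bullet(y\circ T')$, and both $\phi_*(T)\le2+2-3=1$. Moreover
$\phi(T)\le-1$, for one of three reasons: $|T'|=2$, so $T$ is exceptional; or
$\phi_\bullet(T')\le2$, so $\phi_\bullet(B)\le4$; or $\phi_\circ(T')\le2$, so
$\phi(B)\le-3$. Thus $T$ is in (a) with $s=1$. We conclude that
$\phi(\Phi)\le0$.
\end{proof}

\section{Sharing Guards Between Chains}\label{sec:share}
Our aim is to build the exceptional subformulas with about $8/3<19/7$ guards
each. In this section $P$ is \emph{generic}: it is in general position, and no
three edge lines are concurrent.

An exceptional subformula may describe a whole quadrilateral boundary cycle,
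for which two guards suffice~\cite[Lemma~1]{EGS}. Otherwise it describes the
region $A$ of a chain $G$ with edges $e_1,\dots,e_4$ and vertices $u,v,w$, in
this order, where $e_1$ and $e_4$ are rays. Write $\ell_i$, $h_i$ and $t_i$
for the line, half-plane and direction of $e_i$. Let $\theta_i$ be the angle
of $t_i$, chosen so that consecutive angles differ by less than $\pi$. Primes
refer to other chains. The \emph{core} of $G$ is $V=e_2\cup e_3$. It is part
of the boundary of $P$, so \emph{the cores of different chains are disjoint}.

\subsection{Options}
An \emph{option} for $G$ consists of two guards, one or two half-planes called
\emph{requests}, and a closed convex \emph{zone} $N$, such that:
\begin{itemize}
\item $A$ can be built from the two guards and the requests;
\item on each open half-plane disjoint from $N$, the set $A$ agrees with a set
built from the two guards alone.
\end{itemize}
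An option with one request $g$ is \emph{single}, and is written $(g,N)$.

There are two ways to save a guard. First, requests $g,g'$ with zones $N,N'$
\emph{match} if $N\subset\inter g'$ and $N'\subset\inter g$, or if
$N\subset\inter\bar g'$ and $N'\subset\inter\bar g$. Then one guard, $gg'$ or
$g+g'$, agrees with each request on its zone. Second, $G$ \emph{splits} a
half-plane $h$ if it has single options $(g_1,N_1)$ and $(g_2,N_2)$ with
\[
N_1,N_2\subset\inter h,\quad \partial h\subset g_1+g_2,
\qquad\text{or}\qquad
N_1,N_2\subset\inter\bar h,\quad \partial h\subset\bar g_1+\bar g_2 .
\]
In the first case, for instance, the guards $hg_1$ and $hg_2$ agree with the
requests on their zones, and their union agrees with $h$ near $\partial h$.

A pair of chains is \emph{good} if they can be named $G,G'$ so that one of the
following holds:
\begin{itemize}
\item[(M)] $G$ has an option each of whose requests matches the request of a
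single option of $G'$;
\item[(S)] $G$ splits the request of a single option of $G'$.
\end{itemize}
We show here that good pairs are unavoidable, and in Section~\ref{sec:upper}
we turn them into savings.

The \emph{direction} of a half-plane is that of its boundary, traversed with
the half-plane on the left. A request is \emph{outgoing} at a line $\ell$ if
its zone lies strictly on the side of $\ell$ into which its direction points.
It is \emph{incoming} at $\ell$ if its zone lies strictly on the other side.
The direction of $g$ points into $g'$ exactly when that of $g'$ points into
$\bar g$. Therefore \emph{$g$ and $g'$ match if $g$ is outgoing at
$\partial g'$ and $g'$ is incoming at $\partial g$}.

An exceptional chain has turns of both kinds. Complementation and reflection
take guards to guards, so we may assume that its turns are left--right--left
or left--left--right. We set aside the chains for which two guards suffice,
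including those that can be cut at $v$. The remaining chains of the two
patterns are called \emph{zigzags} and \emph{hooks}.

\subsection{Zigzags}
After a reflection if necessary, the subformula of a zigzag is
$A=h_1(h_2+h_3h_4)$. Its last three edges were cut at $v$, so the prolongation
of $e_2$ misses $e_4$. Hence the prolongation of $e_3$ meets $e_1$, at a point
$c$. These facts say that
\[
\theta_1<\theta_3<\theta_4<\theta_2<\theta_1+\pi .
\]
The point $d=\ell_2\cap\ell_4$ precedes $v$ on $\ell_2$. If it also preceded
$u$, we would have $h_1h_2\subset h_4$ and $A=h_1h_4(h_2+h_3)$, and two guards
would suffice. So $d\in e_2$. We obtain five options.

\begin{center}\small
\begin{tabular}{llllll}
 & guards & requests & zone & $A$ & $A$ outside the zone\\ \hline
Z1 & $h_1,\ h_3h_4$ & $h_2$ & $\conv(c,u,v)$ & $h_1(h_2+h_3h_4)$ & $h_1h_3h_4$\\
Z2 & $h_1h_2,\ h_1h_4$ & $h_3$ & $\conv(d,v,w)$ & $h_1h_2+h_1h_4h_3$ & $h_1h_2+h_1h_4$\\
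Z3 & $h_1h_2,\ h_3h_4$ & $\bar h_2$ & $c+\cone(-t_1,-t_3)$ & $h_1h_2+\bar h_2h_3h_4$ & $h_1h_2+h_3h_4$\\
Z4 & $h_1h_2,\ h_3h_4$ & $\bar h_2$ & $e_3+\cone(t_2,t_4)$ & $h_1h_2+\bar h_2h_3h_4$ & $h_1h_2$\\
Z5 & $h_1h_4,\ h_2+h_3$ & $h_1,\bar h_3$ & $\conv(c,u,v)$ & $(h_2+h_3)(h_1h_4+h_1\bar h_3)$ & $(h_2+h_3)h_1h_4$
\end{tabular}
\end{center}
Here and below, ``$+\cone$'' denotes a Minkowski sum. To verify the table,
note that the first four zones are $h_1h_2\bar h_3$, $\bar h_2\bar h_3h_4$,
$\bar h_1h_3$ and $\bar h_2h_3h_4$, that the first contains $h_1h_2\bar h_4$,
and that the fourth lies in $h_1$.

\begin{lemma}\label{lem:zigzag}
Every pair of zigzags is good.
\end{lemma}
\begin{proof}
First, at any edge line of another chain, a zigzag has a single option that is
incoming and has its request bounded by $\ell_2$. Let $S$ be the side into
which $t_2$ points. If $t_3$ points into $S$, so does $t_4$; use Z4 if
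$v\in S$ and Z1 otherwise. If $-t_3$ points into $S$, so does $-t_1$; use Z3
if $c\in S$ and Z1 otherwise.

Since $e_2$ and $e_2'$ are disjoint, we may assume that $\ell_2'$ misses
$e_2$. By the previous paragraph applied to $G'$, it suffices to find an option
of $G$ all of whose requests are outgoing at $\ell_2'$. Let $S$ now be the side
of $\ell_2'$ containing $e_2$. If $t_3$ points into $S$, use Z2. Otherwise
$c\in S$. Then use Z1 if $t_2$ points into $S$, use Z5 if $t_1$ does, and use
Z3 if neither does.
\end{proof}

\subsection{Hooks}
In a hook the prolongation of $e_3$ past $v$ misses the chain, so that of
$e_2$ meets $e_4$, at a point $d$. In suitable affine coordinates $u=(0,0)$,
$v=(0,1)$, $w=(-1,1)$, and
\[
h_1=\{y\ge mx\},\quad h_2=\{x\le0\},\quad h_3=\{y\le1\},\quad
h_4=\{y\ge1+k(x+1)\},
\]
with $k>0$, $m>-1$ and $m\ne0,k$. The hook is \emph{closed} if $m<0$ and
\emph{open} if $m>0$. The point $c=\ell_1\cap\ell_4$ lies on $e_1$ if $m<k$,
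and on $e_4$ if $m>k$. Put $B=h_1h_4$ in the first case and $B=h_4$ in the
second. Then $A=B+h_1h_2h_3$. For open hooks we also have
$A=(h_3+h_4)(h_1h_2+\bar h_3)$, and for $m>k$ we have
$A=h_4+(h_1+h_4)h_2h_3$. These identities give the following options.

\begin{center}\small
\begin{tabular}{llllll}
 & valid for & guards & request & zone & $A$ outside the zone\\ \hline
H1 & all & $B,\ h_2h_3$ & $h_1$ & $e_1$ & see below\\
H2 & all & $B,\ h_1h_3$ & $h_2$ & $e_2$ & see below\\
H3 & all & $B,\ h_1h_2$ & $h_3$ & $e_3$ & see below\\
H4 & $m>0$ & $h_1h_2,\ h_3+h_4$ & $\bar h_3$ & $d+\cone(t_2,t_4)$ & $(h_3+h_4)h_1h_2$\\
H5 & $m>0$ & $h_1h_2,\ h_3+h_4$ & $\bar h_3$ & $v+\cone(-t_1,-t_3)$ & $h_3+h_4$\\
H6 & $m<k$ & $B,\ h_2h_3$ & $h_1$ & $\conv(u,v,w,c)$ & $B$\\
H6 & $m>k$ & $h_1+h_4,\ h_2h_3$ & $h_4$ & $\conv(u,v,w,c)$ & $h_1+h_4$\\
H7 & all & $h_1,\ h_2h_3$ & $h_4$ & $\conv(u,v,w)+\cone(t_1,t_4)$ & $h_1$\\
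H8 & $m>0$ & $h_1,\ h_2h_3$ & $h_4$ & $w+\cone(t_3,t_4)$ & $h_1h_2h_3$
\end{tabular}
\end{center}
The last column can be read off from the coordinates. In H1, H2 and H3 the
request matters only within the convex set $h_2h_3$, $h_1h_3$ or
$h_1h_2\bar h_4$, respectively, and its boundary meets that set only inside
the zone. So the request is constant on the part of that set in any half-plane
missing the zone, as required.

\begin{lemma}\label{lem:closed}
Every pair of closed hooks is good.
\end{lemma}
\begin{proof}
For a closed hook, $\Delta=h_1h_2h_3$ is a triangle with vertices $u,v,o$,
where $w\in vo$ and $c\in uo$. Options H2, H3 and H6 request its three
half-planes, and their zones lie in $\Delta$.

Let $h$ be an edge half-plane of the other hook. If
$\Delta\subset\inter\bar h$, then $G$ splits $h$ using the two sides of
$\Delta$ at its vertex nearest to $\partial h$. If $V\subset h$, then $G$ also
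splits $h$. Indeed, if $c\in h$, use the two sides at the vertex deepest in
$h$. If $c\notin h$, then $o\notin h$, so $t_1$, $t_4$ and $-t_3$ point into
$h$. Then H3 and H7 work, because
$\bar h_3\bar h_4=w+\cone(-t_3,t_4)\subset\inter h$.

Suppose that the pair is not good. Then no half-plane of either triangle
contains the other core, and every side line of either triangle meets the
other triangle. Also $\Delta\cap\Delta'\ne\emptyset$, since two disjoint
triangles are separated by a side line. We claim that
$V'\cap\Delta=\emptyset$.

\emph{Case 1: some edge $e$ of $V$ lies in none of $h_1',h_2',h_3'$.}
The line of $e$ meets $\Delta'$ only within $e$. Otherwise one endpoint of $e$
would lie between the other endpoint and a point of $\Delta'$. One of
$h_1',h_2',h_3'$ contains that other endpoint, since they cover the plane, and
it would contain all of $e$. Hence $e$ meets $\Delta'$, and the line of $e$
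misses $V'$. So $V'$ lies strictly on the side of this line away from $\Delta$.

\emph{Case 2: $e_2\subset h_i'$ and $e_3\subset h_j'$ for some $i,j\le3$.}
Then $w\notin h_i'$ and $u\notin h_j'$. So the boundary of the wedge
$W=h_2h_3$ meets $\Delta'$ only within $V$. The connected set $V'$ therefore
misses $\partial W$. It is not contained in $W$, so it misses
$W\supset\Delta$.

This proves the claim, and by symmetry $V\cap\Delta'=\emptyset$. Case~1 is
thus impossible. In Case~2 the triangle $\Delta'$ misses $\partial W$ and
contains $V'$, so it misses $W$. This contradicts
$\Delta\cap\Delta'\ne\emptyset$.
\end{proof}

Open hooks need more care. For an open hook, let $t_0$ be whichever of
$t_1,t_4$ has the smaller angle, $\theta_0$. Then
\[
\theta_3-\pi<\theta_0\le\theta_1,\theta_4<\theta_2<\theta_3 .
\]
A line $\ell$ \emph{blocks} $G$ if $t_2$ and $t_3$ point into the same side
$S$ of $\ell$, while $t_1$ points into the other side and $v\notin S$. In that
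case $e_2$ misses $S$, and H2 is incoming at $\ell$.

\begin{lemma}\label{lem:tools}
Let $G$ be an open hook, and let $h$ be an edge half-plane of another chain,
with boundary $\ell$.
\begin{itemize}
\item[(a)] Unless $\ell$ blocks $G$, one of H3, H4, H5 is outgoing at $\ell$.
\item[(b)] If $\ell$ misses $V$ and the direction of $h$ is not in
$\cone(t_0,t_3)$, then $G$ splits $h$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $t_3$ point into the side $S$. If $v\in S$, use H3. Otherwise use H5
if $t_1$ points into $S$. Use H4 if $t_2$ points out of $S$, in which case so
does $t_4$.

(b) Let $S$ be the side containing $V$. Call a direction \emph{up} if it
points into $S$, and \emph{down} otherwise. If $t_2,t_4$ are up, use H3 and
H4. If $t_1,t_3$ are down, use H3 and H5. In both cases the requests are $h_3$
and $\bar h_3$. Two cases remain.

If $t_3$ is down, then $t_1$ is up and $t_2$ is down. The hypothesis on the
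direction of $h$ forces $S=h$. If $t_4$ is up, use H3 and H7, with
$\bar h_3\bar h_4=w+\cone(-t_3,t_4)\subset\inter S$. If $t_4$ is down, then
$m<k$ and $c\in S$. Use H2 and H6, with
$\bar h_1\bar h_2=u+\cone(t_1,-t_2)\subset\inter S$.

If $t_3$ is up, then $t_4$ is down, and the hypothesis forces $S=\bar h$. If
$t_2$ is down, use H2 and H3, with $h_2h_3\subset\inter S$. If $t_2$ is up and
$t_1$ is down, use H1 and H2, with $h_1h_2\subset\inter S$. If $t_1$ is up,
then $m>k$ and $c\in S$. Use H3 and H6, with
$h_3h_4=w+\cone(t_3,-t_4)\subset\inter S$.
\end{proof}

\begin{lemma}\label{lem:obstruct}
Let $G,G'$ be open hooks with $\theta_3<\theta_3'<\theta_3+\pi$. If the pair
is not good, then one of the following holds:
\begin{itemize}
\item[(O1)] $u'\in\inter(\bar h_1\bar h_3)$, and
$\bar h_1\bar h_3\subset h_3'$;
\item[(O2)] $e_2'\subset\inter\bar h_3$, $w'\in h_3$, and the ray from $w'$ in
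direction $t_3'$ meets $e_2$;
\item[(O3)] $v'\in\inter(\bar h_1\bar h_2h_3)$, and
$h_3\bar h_2'\subset h_1'$.
\end{itemize}
\end{lemma}
\begin{proof}
We repeatedly use the following consequence of Lemma~\ref{lem:tools}(a): if a
request $g$ of $G$ is incoming at $\ell_3'$, then $\partial g$ blocks $G'$.
The same holds with the hooks exchanged.

\emph{Step 1: $\theta_3'>\theta_4+\pi$.}
Suppose not. Then $t_2,t_3,t_4$ point into $\bar h_3'$. So H3 is incoming at
$\ell_3'$ if $w\in h_3'$, and H4 is incoming otherwise. Hence $\ell_3$ blocks
$G'$. This gives $e_2'\subset\bar h_3$ and $\theta_3<\theta_2'<\theta_3'$, and
H2$'$ is incoming at every line that crosses $\ell_2'$ within $h_3$. In
particular it is incoming at $\ell_3$, so $\ell_2'$ blocks $G$. Thus
$u,v\in h_2'$ and $t_1$ points into $h_2'$, while $t_2,t_3,t_4$ point into
$\bar h_2'$. It follows that $m<k$.

If $w\notin h_2'$, then H8 is outgoing at $\ell_2'$, and $\ell_4$ crosses
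$\ell_2'$ on $w+\cone(-t_4)\subset h_3$. If $w\in h_2'$, then $c\in h_2'$, so
H6 is outgoing at $\ell_2'$, and $\ell_1$ crosses $\ell_2'$ on
$e_1\subset h_3$. Either option matches H2$'$, a contradiction.

\emph{Step 2: the remaining positions.}
Choose new coordinates in which $\ell_3'$ is the $y$-axis, directed upward, so
that $V'\subset h_3'=\{x\le0\}$. Now $t_3$ points to the right, $h_3$ is the
side above $\ell_3$, and $t_4$ points to the left by Step~1. No vector in
$\cone(t_0',t_3')$ points to the left, and $t_3'\notin\cone(t_0,t_3)$. So
Lemma~\ref{lem:tools}(b) gives
\begin{equation}\label{eq:meets}
\ell_3'\text{ meets }V,\qquad\text{and}\qquad
\ell_i\text{ meets }V'\text{ whenever }t_i\text{ points to the left.}
\end{equation}
We record one observation.
\begin{itemize}
\item[($*$)] If $t_1$ points to the left, $u'$ is below $\ell_3$, and $e_3'$ is
below a point of $V\cap\ell_3'$, then (O1) holds.
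\end{itemize}
Indeed, $h_1\supset V$ is then the side below $\ell_1$, so $v',w'\in h_1$. By
\eqref{eq:meets}, $u'\notin h_1$. The wedge $h_1h_3$ meets the $y$-axis, and
both of its rays, with directions $-t_1$ and $t_3$, point to the right. So the
opposite wedge lies in $h_3'$.

\emph{Case 1: $u'$ and $v'$ are below $\ell_3$.}
As $V\subset h_3$ and the cores are disjoint, $e_3'$ is below
$V\cap\ell_3'$. If $t_1$ points to the left, apply ($*$). Otherwise $\ell_3'$
does not block $G$, so H3$'$ is not incoming at $\ell_3$, and $w'$ is above
$\ell_3$. A point of $V\cap\ell_3'$ above $w'$ must then belong to $e_2$. This
is (O2).

Outside Case~1, $\ell_3$ does not block $G'$. So H3 is not incoming at
$\ell_3'$, which means that $w$ is to the right of the $y$-axis. Since $t_4$
points to the left and into $\bar h_3$, the line $\ell_4$ runs below $\ell_3$
for $x\le0$. By \eqref{eq:meets}, $V'$ has a point below $\ell_3$, so exactly
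one of $u',v'$ is below $\ell_3$. Put $q=e_2'\cap\ell_3$. This point precedes
$w$ on $\ell_3$ and is not on $e_3$, so it precedes $v$.

\emph{Case 2: $u'$ is above $\ell_3$ and $v'$ is below.}
Then $\theta_3-\pi<\theta_1'<\theta_2'<\theta_3$, so H1$'$ is incoming at
$\ell_3$. Also $q\in h_1'$ and $t_3$ points into $h_1'$, so H3 is outgoing at
$\ell_1'$. These options match, a contradiction.

\emph{Case 3: $u'$ is below $\ell_3$ and $v'$ is above.}
Then $\theta_3<\theta_2'<\theta_3'$, so $\ell_2'$ meets $V$ by
Lemma~\ref{lem:tools}(b). Since $e_3\subset\inter\bar h_2'$, it does so at a
point $p\in e_2$, and $t_2$ points into $\bar h_2'$. The point $p$ is above
$\ell_3$ and not on $e_2'$. So it follows $v'$ on $\ell_2'$, and lies to the
right of the $y$-axis. As $t_2'$ points into $h_2$, we have
$e_2'\subset\inter\bar h_2$.

If $t_2$ pointed to the left, $\bar h_2$ would be the side above $\ell_2$ and
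would contain $w'$ too, contrary to \eqref{eq:meets}. So $t_2$ points to the
right. Hence $v$ is to the right of the $y$-axis, $u$ is to its left, and
$e_3'$ is below $e_2$. If $t_1$ points to the left, apply ($*$). Otherwise H1
is incoming at $\ell_3'$, so $\ell_1$ blocks $G'$. This gives $v'\notin h_1$
and $\theta_1'<\theta_1<\theta_3$. Therefore
$h_3\bar h_2'=q+\cone(t_3,t_2')\subset h_1'$, and (O3) holds.
\end{proof}

\begin{lemma}\label{lem:open}
Among any $33$ open hooks there is a good pair.
\end{lemma}
\begin{proof}
For some $17$ of them the directions $t_3$ lie in an open half-circle. Order
these counterclockwise. If no pair is good, color each pair by an alternative
of Lemma~\ref{lem:obstruct}. Every $3$-coloring of the edges of $K_{17}$ has a
monochromatic triangle~\cite{GG}; let it be $G,G',G''$, in order.

With color (O1), $u''\in\bar h_1\bar h_3\subset h_3'$, but also
$u''\in\inter\bar h_3'$. With color (O2), the ray from $w''$ in direction
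$t_3''$ stays in $h_3$, but it meets $e_2'\subset\inter\bar h_3$. With color
(O3), $v''\in h_3\bar h_2'\subset h_1'$, but also $v''\in\inter\bar h_1'$.
Each is a contradiction.
\end{proof}

\section{An Upper Bound For General Polygons}\label{sec:upper}
A shared guard is correct only in part of the plane, so auxiliary guards must
indicate where to use it. We make their cost negligible by using the same ones
for a constant fraction of all chains.

A \emph{mark} is a point or a direction. A direction \emph{lies in} a convex
set if the set contains a ray with that direction. The next lemma is a
standard kind of homogeneity statement; compare~\cite{APPRS}.

\begin{lemma}\label{lem:bundle}
Let $X$ be a finite set of objects, each with a list of $k$ marks, where
different objects have no common point and no parallel directions. Let $Y$ be
a finite set of half-planes whose boundaries contain no marked point and are
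parallel to no marked direction. Then there are $X'\subset X$ and
$Y'\subset Y$, each containing at least a positive fraction depending only on
$k$, and sets $K^+,K^-$, each an intersection of three half-planes, such that:
\begin{itemize}
\item $K^+\subset h$ and $K^-\subset\bar h$ for every $h\in Y'$;
\item for each $i$, the $i$th marks of the objects in $X'$ all lie in $K^+$ or
all lie in $K^-$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose coordinates in which no marked direction is vertical and at least half
of the half-planes have the form $y\ge\alpha x+\beta$. Represent these by the
points $(\alpha,\beta)$. Whether a mark lies in such a half-plane is given by
the sign of an affine function of $(\alpha,\beta)$.

By the cutting lemma~\cite{CF}, for any $L$ lines the plane can be divided
into $O(r^2)$ possibly unbounded triangles, the interior of each meeting at
most $L/r$ of the lines. Apply this to the zero lines of our functions, with
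$r=2k$, and clip and subdivide to obtain $O(k^2)$ bounded triangles covering
our points. One of them contains a constant fraction of the points. For at
least half of the objects, none of their functions changes sign on it. Keep
those with the most common sign pattern. If the corners of the triangle
represent $a_1,a_2,a_3$, take $K^+=a_1a_2a_3$ and
$K^-=\bar a_1\bar a_2\bar a_3$.
\end{proof}

\begin{lemma}\label{lem:batch}
Any $q$ exceptional subformulas of a generic polygon can all be built from one
set of $8q/3+O(\log(q+2))$ guards. Each of these guards is a half-plane, or
the union or intersection of two half-planes bounded by edge lines.
\end{lemma}
\begin{proof}
Set aside the subformulas for which two guards suffice. Sort the others by the
complementation and reflection used to normalize them, and by whether they are
zigzags, or hooks with $m<0$, $0<m<k$ or $m>k$. We treat each of these $O(1)$
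classes separately. It suffices to show that, in a large class, a constant
fraction of the chains can be built with at most $8/3$ guards each and $O(1)$
further guards. After $O(\log(q+2))$ such rounds only $O(1)$ chains remain,
and they receive three guards each.

Mark for each chain the six points $\ell_i\cap\ell_j$ and the directions
$\pm t_i$. Every zone is the convex set generated by some of these marks.
Divide the class into $33$ nearly equal families. For each ordered pair of
families and each $i$, apply Lemma~\ref{lem:bundle} to the chains of the first
and the half-planes $h_i$ of the second, and keep only the surviving chains.
Each family retains a constant fraction of its members.

Choose a representative of each family. By Lemmas~\ref{lem:zigzag},
\ref{lem:closed} and~\ref{lem:open}, two of them form a good pair, say those
of $\mathcal F$ and $\mathcal F'$. Conditions (M) and (S) depend only on the
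positions of the marks of each chain relative to the lines of the other. So
every pair in $\mathcal F\times\mathcal F'$ is good, with the same options.

For every set $K^\pm$ produced in this round, place both half-planes of each
of its three lines as auxiliary guards. Each cell of the arrangement of these
$O(1)$ lines is an intersection of guards. It therefore suffices to build each
region separately on each cell.

\emph{Case (M).} Form as many disjoint groups as possible, each consisting of
a chain of $\mathcal F$ and one chain of $\mathcal F'$ for each of its
requests. Place the two guards of each chain's option. For each matched pair
$g,g'$, place $gg'$ or $g+g'$ as appropriate. This uses five guards for two
chains, or eight for three. The zone of $g$ lies in one of the sets $K^\pm$
belonging to $\partial g'$, and on that set the shared guard equals $g$. A cell
outside that set lies in an open half-plane disjoint from the zone, where the
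option needs no request. The same holds for $g'$. So every region in the group
can be built on every cell.

\emph{Case (S).} Let the chains of $\mathcal F$ split the requests $h$ of the
chains of $\mathcal F'$. We treat the case of zones inside $h$; the other is
complementary. Group the members of $\mathcal F$ into couples $(G,\tilde G)$.
For a given $h$, parametrize $\partial h$ so that $g_1,g_2$ meet it in
$[\alpha,\infty)$ and $(-\infty,\beta]$, where $\alpha\le\beta$. Then
$\tilde g_1,\tilde g_2$ meet it in $[\tilde\alpha,\infty)$ and
$(-\infty,\tilde\beta]$, where $\tilde\alpha\le\tilde\beta$. By genericity,
$\alpha<\tilde\beta$ or $\tilde\alpha<\beta$. So one of the two wedges
complementary to $g_1+\tilde g_2$ and $\tilde g_1+g_2$ misses $\partial h$.

Mark the apexes and ray directions of these two wedges, and apply
Lemma~\ref{lem:bundle} once more, to the couples and the half-planes $h$. After
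exchanging names if necessary, the complement of $g_1+\tilde g_2$ lies in one
of the new sets $K^\pm$ for every surviving couple. Form disjoint groups of one
couple and one chain of $\mathcal F'$. Place the six guards of the three
options, together with $hg_1$ and $h\tilde g_2$. The regions of $G$ and
$\tilde G$ are built as in Case~(M). On cells within the new sets $K^\pm$, the
request $h$ is constant. On all other cells it equals $hg_1+h\tilde g_2$. So
the third region can be built too, and eight guards serve three chains.
\end{proof}

\begin{theorem}\label{thm:main}
Every polygon in general position, with any number of holes, can be defined by
$5n/7+O(\log n)$ guards.
\end{theorem}
\begin{proof}
For a generic polygon, Lemmas~\ref{lem:boolean} and~\ref{lem:batch} give
\[
p+8q/3+O(\log n)\ \le\ (7p+19q)/7+O(\log n)\ \le\ 5n/7+O(\log n)
\]
guards. Any other polygon $P$ is a limit of generic polygons obtained by
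perturbing its vertices. Pass to a subsequence along which the Boolean
function, and the description of the guards in terms of edges, are fixed. We
may also assume that each auxiliary half-plane converges to a half-plane, the
empty set or the whole plane. At any point off the limiting lines, all
predicates are eventually constant. So the limiting sets define $P$, and
constant ones can be removed from the formula. A limiting set can be a strip,
or the complement of one, only if it involves two parallel edges. In general
position this does not happen.
\end{proof}

\section{Lower Bounds}
As in~\cite{CHOU}, we use a zigzag boundary in which each edge line meets all
earlier edges, and we count the rays of the guards. As in~\cite{DFOR}, we use
parallel test segments to force an extra ray near each guard that serves two
consecutive edges. The new ingredient is a separation of scales, which
prevents an extra ray from being used twice, wherever its guard stands.

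\begin{theorem}\label{thm:lower}
For every $n\ge4$ there is an $x$-monotone $n$-gon in general position that
requires $\lceil2n/3\rceil-1$ guards.
\end{theorem}
\begin{proof}
Let $m=n-1$ and $\epsilon=13^{-2n-2}$. The vertices are
$v_i=(i,-(-\epsilon)^i)$ for $0\le i\le m$. The closing edge $v_mv_0$ runs below
$y=-\epsilon$ for $x\le m-\frac12$, so the polygon is simple. The edge
$e_i=v_{i-1}v_i$ lies on the line
\[
\ell_i:\quad y=(1+\epsilon)(-\epsilon)^{i-1}(x-x_i),\qquad
x_i=i-\frac{\epsilon}{1+\epsilon}.
\]
No two edges are parallel. If $j\ge i+2$, then $|y|<\epsilon^i$ on $\ell_j$
for $0\le x\le m$, so $\ell_j$ crosses the interior of $e_i$.

Suppose that $g\le n$ guards define the polygon. Orient their $2g$ boundary
rays so that each has its wedge on its right. In each guard, one ray is then
oriented toward the apex and the other away from it. Points just below $e_i$
must be distinguished by a monotone formula from points just above it. So some
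ray $r_i$, oriented by increasing $x$, contains a subsegment of $e_i$ ending at
$v_i$. The rays $r_1,\dots,r_m$ are distinct.

Suppose that $r_i$ and $r_j$ belong to one guard, with $i<j$. If $j\ge i+2$,
its apex is interior to $e_i$, and both rays are oriented away from it, which
is impossible. So $j=i+1$, the apex is $v_i$, and the rays contain $e_i$ and
$e_{i+1}$. Call such an index $i$ \emph{paired}, and let $a$ be the number of
paired indices. Paired indices differ by at least two, and
\begin{equation}\label{eq:guards}
g\ge m-a .
\end{equation}

For a paired index $i\le m-2$, consider the $2n+1$ test segments
\[
[\,i-\tfrac13,\ i+\tfrac43\,]\times\{(-\epsilon)^i13^{-k}\},
\qquad 1\le k\le2n+1 .
\]
Shorten and shift them very slightly, if necessary, so that their endpoints
avoid any given finite set of lines. Each crosses $e_i$ and no other edge, so
some guard distinguishes its endpoints. Each also crosses the prolongation of
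$e_{i+1}$, between $x=i+1$ and $x=i+1+\frac1{12}$. Thus it crosses both $r_i$
and $r_{i+1}$, and their guard does not distinguish its endpoints. By the
pigeonhole principle, some ray $s_i$ of another guard crosses two of the
segments, at heights $y_1,y_2$ with $|y_2|\ge12|y_1|$.

The segments have length at most $\frac53$, and
$\frac53\cdot\frac2{11}<\frac13$. So at all heights $|y|\le|y_1|$, the line of
$s_i$ satisfies $i-\frac23<x<i+\frac53$. It therefore misses the test segments
of all larger paired indices, and the rays $s_i$ are distinct. Also, $s_i=r_j$
would imply $i-\frac23<x_j<i+\frac53$, hence $j\in\{i,i+1\}$, which is excluded
by the choice of $s_i$. At least $a-1$ paired indices are at most $m-2$, so
\begin{equation}\label{eq:rays}
2g\ge m+a-1 .
\end{equation}
Adding \eqref{eq:guards} and \eqref{eq:rays} gives $3g\ge2m-1=2n-3$.
\end{proof}

\section{Conciseness Trade-offs}
Eppstein {\it et al.}~\cite{EGS} shorten proofs by cutting a polygon along
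diagonals. We do the same, choosing the diagonals by planar separators so that
holes cost nothing in the leading term.

\begin{theorem}\label{thm:concise}
For every $r\ge2$, a polygon in general position can be defined by
$5n/7+O((1+n/\sqrt r)\log r)$ guards so that each of its points has a proof of
membership using $O(r)$ guards.
\end{theorem}
\begin{proof}
A triangulation has fewer than $2n$ triangles, and its dual graph is planar
with maximum degree three. By repeated use of the planar separator
theorem~\cite{LT}, deleting $O(n/\sqrt r)$ dual edges leaves components of at
most $r$ triangles. This divides $P$ into $O(1+n/\sqrt r)$ pieces. Let the
boundary of piece $j$ consist of $n_j$ edges of $P$ and $d_j$ diagonals. Then
$\sum n_j=n$, $\sum d_j=O(n/\sqrt r)$, and $n_j+d_j\le3r$.

The boundary of a piece may touch itself at vertices. Moving the corners that
meet there slightly into the piece shows that it is still a limit of generic
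polygons with $n_j+d_j$ edges. The proof of Theorem~\ref{thm:main} therefore
builds it from $5(n_j+d_j)/7+O(\log r)$ sets. Any of these that is not a guard
involves two parallel lines, one of which supports a diagonal. At most one
edge of $P$ is parallel to a given diagonal, so $4d_j$ half-planes replace all
such sets. Summing over the pieces gives the stated number of guards. The
formula for $P$ is the union of the formulas for the pieces, and each piece
uses $O(r)$ guards.
\end{proof}

A large enough constant $r$ gives a concise formula with
$(5/7+\epsilon)n+O(1)$ guards. The length of its proofs depends on $\epsilon$,
whereas the larger placement of~\cite{EGS} has proofs of length three.

\section{Conclusion and Open Problems}
For polygons in general position, the worst-case number of guards lies between
$\lceil2n/3\rceil-1$ and $5n/7+O(\log n)$. Several questions remain.
\begin{enumerate}
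\item Do $2n/3+o(n)$ guards always suffice? Lemma~\ref{lem:batch} already
attains this rate on exceptional subformulas, so the loss in our proof occurs
in Lemma~\ref{lem:boolean}.
\item Do the upper bounds hold for polygons with parallel edges, when every
apex must be finite?
\item How many guards are needed if every proof must have length at most
three?
\end{enumerate}

\end{document}
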